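\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ints{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Ze{{\mathbf e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Asymmetric walk-regular graphs of fixed valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If an automorphism of a graph maps $u$ to $v$, then equally many closed walks of each length start at $u$ and at $v$. A graph is walk-regular if all of its vertices agree in this respect. We show that this condition forces no symmetry, even among large cubic graphs: for every $k\ge3$ there are exponentially many connected $k$-regular walk-regular graphs with trivial automorphism group. For $k=4$ they can be chosen $1$-walk-regular, and for $k=15$ every finite group occurs as the automorphism group.
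\end{abstract}

\section{Introduction}

Counting closed walks is one of the simplest ways to tell two vertices apart. A graph with adjacency matrix $A$ is \emph{walk-regular} if this test never succeeds, that is, if every power of $A$ has constant diagonal. Every vertex-transitive graph is walk-regular. Since the definition imposes an exact equation for each vertex and each eigenvalue, one might expect a large sparse graph to satisfy it only if it has many automorphisms.

Walk-regular graphs were introduced by Godsil and McKay \cite{GM80}, who gave an example that is neither vertex-transitive nor distance-regular. Aldous \cite{Al89} asked whether a graph must be vertex-transitive if the return time of a random walk has the same distribution from every vertex. Georgakopoulos \cite{Ge12} observed that this condition is walk-regularity, and pointed to distance-regular graphs that are \emph{asymmetric}, meaning that their automorphism group is trivial. On the other hand, Kong, Wyman and Xi \cite{KWX24} proved that every $3$-connected planar walk-regular graph is vertex-transitive.

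Between these results lies the case of fixed valency. There are only finitely many distance-regular graphs of each valency $k\ge3$ \cite{BDKM15}, so they give no large examples. Regular edge-transitive graphs are walk-regular, but have at most two orbits on vertices. Further intransitive examples were built by Fuhlbr\"uck, K\"obler, Ponomarenko and Verbitsky \cite{FKPV21}, using gadgets in the style of Cai, F\"urer and Immerman \cite{CFI92}, which have automorphisms of their own. The following form of the question remains, and to our knowledge it was open for every $k\ge3$.

\begin{quote}
Does every sufficiently large connected walk-regular graph of valency $k$ have a non-trivial automorphism?
\end{quote}

We prove that the answer is no for all $k\ge3$. In fact, for infinitely many $n$ there are $2^{\Omega(n)}$ connected asymmetric walk-regular graphs of valency $k$ and order $n$, all with the same spectrum (Theorem \ref{thm:main}). It follows that only an exponentially small proportion of connected cubic walk-regular graphs are vertex-transitive. Our graphs of valency $4$ are also \emph{$1$-walk-regular} \cite{DFG09}, which means that, in addition, every power of $A$ is constant on the edges. We also show that every finite group is the automorphism group of infinitely many walk-regular graphs of valency $15$ (Theorem \ref{thm:groups}).

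The graphs are explicit, and each is specified by a cyclic binary word. For instance, the word of length $19$ with ones in positions $0$, $1$ and $3$ gives an asymmetric cubic walk-regular graph on $77824$ vertices. The word is used to twist a four-fold cover of a vertex-transitive graph. It can be recovered from the cycles of the cover, but it enters the walk counts only through orthogonal matrices, which cancel. Hiding a twist in fibres of size four is an idea familiar from \cite{CFI92,FKPV21}, and it is standard to analyse an abelian cover by means of characters; see \cite{KL92}.

Section \ref{sec:covers} defines the graphs. In Section \ref{sec:walks}, we use a basis of $\pm1$ vectors to count their walks. We determine their shortest cycles in Section \ref{sec:cycles}, and use these in Section \ref{sec:iso} to study isomorphisms. Section \ref{sec:families} contains the results on arbitrary valency and on prescribed groups.

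\section{Covers of Praeger--Xu graphs}\label{sec:covers}

Throughout, $L\ge19$ is an integer and $\F_4=\{0,1,\omega,\omega^2\}$ is the field with four elements, with subfield $\F_2$. We write $W(p,q)$ for the $(p,q)$-entry of a matrix $W$.

The \emph{Praeger--Xu graph} $P=C(L,9)$ has as its vertices the pairs $(i,x)$, where $i\in\ints_L$ and $x=(x_i,\dots,x_{i+8})$ assigns an element of $\F_2$ to each of the positions $i,\dots,i+8$. There is an arc from $(i,x)$ to $(i+1,x')$ whenever $x$ and $x'$ agree on their eight common positions. The edges of $P$ are these arcs with their directions forgotten, so $P$ is connected and $4$-regular. We call the set of vertices with first coordinate $i$ \emph{layer $i$}, and the set of edges between layers $i$ and $i+1$ \emph{gap $i$}. An edge in gap $i$ is described by ten bits $x_i,\dots,x_{i+9}$.

\begin{theorem}[Praeger and Xu \cite{PX89}]\label{thm:PX}
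The automorphisms of $P$ are the maps which replace the bit $x_t$ in position $t$ by the bit $x_t+a_t$ in position $\pi(t)$, where $a\in\F_2^{\ints_L}$ and $\pi(t)=m\pm t$ for some $m\in\ints_L$.
\end{theorem}

In particular, the automorphisms that preserve directions act transitively on the vertices and on the arcs.

Let $\delta\in\F_2^{\ints_L}$. To an edge in gap $i$ we assign the element
\begin{equation}\label{eq:phi}
\varphi_i=x_ix_{i+9}+\omega x_i+x_ix_{i+3}x_{i+6}+\delta_ix_ix_{i+3}
\end{equation}
of $\F_4$. The graph $X_4=X_4(\delta)$ has vertex set $V(P)\times\F_4$, and each arc $(i,x)\to(i+1,x')$ of $P$ gives the four arcs
\[
(i,x,z)\ \to\ \bigl(i+1,\,x',\,\omega(z+\varphi_i)\bigr),\qquad z\in\F_4 .
\]
Again, the edges are obtained by forgetting directions. Thus $X_4$ is a four-fold cover of $P$. Its \emph{fibres} are the sets $\{(i,x)\}\times\F_4$, and it inherits layers and gaps from $P$.

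Along a walk, it is convenient to number the layers by consecutive integers, without reducing modulo $L$, and to replace $z$ in layer $i$ by $\zeta=\omega^{-i}z$. Traversing an edge of gap $t$ in either direction then has the effect
\begin{equation}\label{eq:zeta}
\zeta\ \mapsto\ \zeta+\omega^{-t}\varphi_t .
\end{equation}

We derive two more graphs, $X_3=X_3(\delta)$ and $X_5=X_5(\delta)$. Both have two vertices $v^-$ and $v^+$ for each vertex $v$ of $X_4$, and an \emph{outer} edge $u^+v^-$ for each arc $u\to v$. The \emph{inner} edges of $X_3$ are the edges $v^-v^+$; this is the splitting operation of \cite{PSV13}. The inner edges of $X_5$ are the edges $u^-v^+$, where $u$ and $v$ are distinct vertices of the same fibre. The graph $X_k$ is $k$-regular. It has $2^{11}L$ vertices if $k=4$, and $2^{12}L$ vertices if $k\in\{3,5\}$.

\section{Characters and walks}\label{sec:walks}

In this section, we show that the three graphs are walk-regular for every $\delta$. We begin with one small matrix. Let $N$ have rows and columns indexed by $\F_2^3$, with
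\[
N\bigl((a,b,c),(b,c,y)\bigr)=(-1)^a
\]
and all other entries zero. In a product of copies of $N$ and $N^T$, count each $N$ as $+1$ and each $N^T$ as $-1$. The \emph{displacement} of the product is the total. Its \emph{width} is the difference between the largest and the smallest partial sum, the empty sum included.

\begin{lemma}\label{lem:N}
Let $W$ be a product of copies of $N$ and $N^T$.
\begin{enumerate}[\rm (i)]
\item If the width is at least $4$, then $W=0$.
\item If the displacement is $0$, then $W$ has constant diagonal.
\item If the displacement is $1$, then $W(p,q)/N(p,q)$ has the same value for all $p,q$ with $N(p,q)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\pm1$ vectors $\Ze_{\alpha\beta\gamma}(a,b,c)=(-1)^{\alpha a+\beta b+\gamma c}$ form an orthogonal basis, and
\[
N\Ze_{\alpha\beta0}=2\,\Ze_{1\alpha\beta},\qquad N\Ze_{\alpha\beta1}=0 .
\]
Thus $\frac12N$ moves the basis vectors forwards along the four paths
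\[
000\to100\to110\to111,\qquad 010\to101,\qquad 001,\qquad 011,
\]
and $\frac12N^T$ moves them backwards. A vector that would leave its path is sent to zero. No path has more than three edges, which proves (i).

For the other two parts we use $W=\frac18\sum_{\Ze}(W\Ze)\Ze^T$, where the sum is over the basis. If the displacement is $0$, then each $\Ze$ is an eigenvector of $W$. All diagonal entries of $\Ze\Ze^T$ equal $1$, and (ii) follows. If the displacement is $1$, then $W$ is a linear combination of the matrices $\Ze_{1\alpha\beta}\Ze_{\alpha\beta0}^T$. Each of these has the entry $(-1)^a$ in position $((a,b,c),(b,c,y))$, which gives (iii).
\end{proof}

A \emph{route} is a finite word in the letters $\to$, $\leftarrow$ and $*$. We read these as instructions for moving in $X_4$: follow an arc forwards, follow an arc backwards, or jump to a different vertex of the same fibre. Let $w_R(u,v)$ be the number of ways of getting from $u$ to $v$ by the route $R$.

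\begin{lemma}\label{lem:routes}
For every route $R$, the following numbers depend only on $R$ and $L$:
\begin{enumerate}[\rm (i)]
\item $w_R(u,u)$, where $u$ is a vertex of $X_4(\delta)$;
\item $w_R(u,v)$, where $u\to v$ is an arc of $X_4(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=u$ and $e=0$ in case (i), and put $e=1$ in case (ii). Let $d$ be the number of letters $\to$ in $R$ minus the number of letters $\leftarrow$, and let $s$ be the number of letters $*$. We may assume that $d\equiv e\pmod L$, since otherwise the count is zero. We number the layers by integers, so that the route starts at $(i,x,\zeta)$ and ends at $(i+d,x',\zeta')$.

Let $\chi$ be an additive character of $\F_4$. Give each edge of $P$ in gap $t$ the sign $\chi(\omega^{-t}\varphi_t)$, and give a walk the product of the signs of its edges. Let $W_\chi(x,x')$ be the sum of the signs of the walks from $(i,x)$ to $(i+d,x')$ that follow the arrows of $R$. A jump adds an arbitrary non-zero element to $\zeta$. By \eqref{eq:zeta} and the orthogonality of characters,
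\begin{equation}\label{eq:count}
4\,w_R(u,v)=3^s\,W_1(x,x')+(-1)^s\sum_{\chi\ne1}\chi(\zeta+\zeta')\,W_\chi(x,x').
\end{equation}
The number $W_1(x,x')$ counts walks in $P$, so it depends only on $R$ and $L$, by the remark after Theorem \ref{thm:PX}.

Now let $\chi\ne1$. Its kernel is $\{0,\omega^{-j}\}$ for a unique $j\in\ints_3$, and each $j$ arises from exactly one $\chi$. Divide the nine bits of a vertex into three triples, according to the residue of the position modulo $3$. An edge in gap $t$ changes only the triple of residue $t$, from
\[
(a,b,c)=(x_t,x_{t+3},x_{t+6})\qquad\text{to}\qquad(b,c,y)=(x_{t+3},x_{t+6},x_{t+9}),
\]
and by \eqref{eq:phi} its sign depends on no bits other than $a,b,c,y$. Let $G_t$ be the $8\times8$ matrix with this sign in position $((a,b,c),(b,c,y))$ and zeros elsewhere. Then
\[
W_\chi=W^{(0)}\otimes W^{(1)}\otimes W^{(2)},
\]
where $W^{(r)}$ is the product, over the successive crossings of gaps $t\equiv r\pmod3$, of $G_t$ for a forward crossing and $G_t^T$ for a backward crossing. There are two kinds of gap.

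If $t\equiv j\pmod 3$, then $\chi(\omega^{-t})=1$ and $\chi(\omega^{1-t})=-1$. Only the term $\omega x_t$ of $\varphi_t$ affects the sign, and so $G_t=N$.

If $t\not\equiv j\pmod 3$, then $\chi(\omega^{-t})=-1$, and the sign is $(-1)^{ay}$ times a sign that depends only on the row. The rows $(0,b,c)$ and $(1,b,c)$ are therefore orthogonal, and all other pairs of distinct rows have disjoint supports. Hence
\begin{equation}\label{eq:orth}
G_tG_t^T=G_t^TG_t=2I .
\end{equation}

Suppose first that $d\ne e$. Then $|d|\ge L-1\ge12$, so the route crosses at least four different gaps of residue $j$. Lemma \ref{lem:N}(i) gives $W^{(j)}=0$, and the sum in \eqref{eq:count} vanishes.

Suppose next that $d=e=0$. For each $r$, the crossings of the gaps of residue $r$ form a closed walk on a path whose edges are these gaps. If $r\ne j$, we cancel backtracking steps by \eqref{eq:orth} and find that $W^{(r)}=2^{m_r}I$, where $2m_r$ is the number of crossings. The matrix $W^{(j)}$ has constant diagonal by Lemma \ref{lem:N}(ii). Since $x'=x$ and $\zeta'=\zeta$, the term of $\chi$ in \eqref{eq:count} depends only on $R$ and on $j-i$ modulo $3$. Summing over $j$ removes the dependence on $i$.

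Finally, suppose that $d=e=1$. For $r\not\equiv i$, the triples of residue $r$ in $x$ and $x'$ are equal, and $W^{(r)}$ has constant diagonal as before. For $r\equiv i$, the relevant entry of $W^{(r)}$ is a constant times the corresponding entry of $G_i$. This follows from \eqref{eq:orth} if $r\ne j$, and from Lemma \ref{lem:N}(iii) if $r=j$. By \eqref{eq:zeta}, that entry of $G_i$ is $\chi(\zeta+\zeta')$, and it cancels the same sign in \eqref{eq:count}. The remaining constants depend only on $R$ and on $j-i$ modulo $3$, and we again sum over $j$.
\end{proof}

\begin{theorem}\label{thm:wr}
For $k\in\{3,4,5\}$, the graph $X_k(\delta)$ is walk-regular, and its spectrum depends only on $k$ and $L$. The graph $X_4(\delta)$ is $1$-walk-regular.
\end{theorem}

\begin{proof}
For $X_4$, we sum the numbers in Lemma \ref{lem:routes} over all routes of length $\ell$ that do not use $*$.

Let $k\in\{3,5\}$, and sort the walks of length $\ell$ from $v^\varepsilon$ according to which steps use inner edges. The superscript changes at every step. An outer edge is a move $\to$ when taken from a vertex with superscript $+$, and a move $\leftarrow$ otherwise. An inner edge is a move $*$ if $k=5$, and no move if $k=3$. By Lemma \ref{lem:routes}(i), the number of closed walks of length $\ell$ at $v^\varepsilon$ depends only on $k$, $L$, $\ell$ and $\varepsilon$. The superscripts give a bipartition with classes of equal size. Shifting the starting point of a closed walk by one step shows that equally many closed walks start in the two classes. So the number does not depend on $\varepsilon$ either.

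In all three cases the traces of the powers of the adjacency matrix are independent of $\delta$, and they determine the spectrum.
\end{proof}

\section{Short cycles}\label{sec:cycles}

Our next aim is to recognise the fibres from the graph alone. A path with two edges in $X_4$ is a \emph{turn} if both edges lie in the same gap, and it is \emph{straight} otherwise.

Four turns start at each vertex $(i,x,z)$. We may go forwards, choosing $x_{i+9}=y$, and come back along the other arc. We call this move $\rho_y$. Or we may go backwards, choosing $x_{i-1}=a$, and return along the other arc; we call this $\lambda_a$. By \eqref{eq:phi},
\begin{equation}\label{eq:turns}
\begin{aligned}
\rho_y&\ \text{ changes } x_i \text{ and adds } y+\omega+x_{i+3}x_{i+6}+\delta_ix_{i+3}\text{ to }z,\\
\lambda_a&\ \text{ changes } x_{i+8} \text{ and adds } \omega a\text{ to }z .
\end{aligned}
\end{equation}
These are commuting involutions of layer $i$. The product $\rho_0\rho_1$ only adds $1$ to $z$, and $\lambda_0\lambda_1$ only adds $\omega$ to $z$. Therefore the edges of each gap form disjoint cycles of length $8$, which we call \emph{octagons}. The vertex $(i,x,z)$ lies on two octagons, and the vertices opposite to it on them are
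\begin{equation}\label{eq:opp}
(i,x,z+1)\qquad\text{and}\qquad(i,x,z+\omega).
\end{equation}
In particular, each fibre lies in one component. Since $P$ is connected, so are $X_4$, $X_3$ and $X_5$.

\begin{lemma}\label{lem:cycles}
The graph $X_4$ has girth $8$. Every turn lies on exactly three cycles of length $8$, and every straight path lies on exactly one.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length at most $8$ which is not an octagon. Since $L>8$, it uses each gap an even number of times. So it uses between two and four consecutive gaps; let $j$ be the first and $i$ the last.

The edges of $C$ in gap $i$ fall into moves $\rho_y$, each of which changes $x_i$. All other edges of $C$ lie in gaps $i-3,\dots,i-1$ and keep this bit. Thus the number of these moves is even, and $C$ has at least four edges in gap $i$. The same argument, applied to the bit $x_{j+9}$, shows that $C$ has at least four edges in gap $j$. It follows that $j=i-1$, and that $C$ consists of four moves $\rho_y,\rho_{y'},\lambda_a,\lambda_{a'}$ in some order.

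By \eqref{eq:turns}, these moves return to their starting point only if $y=y'$ and $a=a'$. Two equal moves in succession would retrace a path, so the order is $\rho_y\lambda_a\rho_y\lambda_a$. Conversely, this sequence traces a cycle of length $8$ for every starting vertex and all $y,a$.

A straight path determines both $y$ and $a$, so it lies on one such cycle, and it lies on no octagon. A turn determines only one of $y$ and $a$, so it lies on two such cycles, as well as on one octagon.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $\delta,\delta'\in\F_2^{\ints_L}$.
\begin{enumerate}[\rm (i)]
\item Every isomorphism $X_4(\delta)\to X_4(\delta')$ maps fibres to fibres, and so induces an automorphism of~$P$.
\item For $k\in\{3,5\}$, every isomorphism $X_k(\delta)\to X_k(\delta')$ induces an isomorphism $X_4(\delta)\to X_4(\delta')$. The resulting homomorphism $\Aut(X_k(\delta))\to\Aut(X_4(\delta))$ is injective.
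\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cycles}, an isomorphism preserves turns, and hence octagons. By \eqref{eq:opp}, the fibres are the classes of the equivalence relation generated by being opposite on an octagon. This proves (i).

For (ii), we show that the outer edges and the pairs $\{v^-,v^+\}$ can be recognised. The outer edges form disjoint cycles of length $8$. If a cycle of length at most $8$ in $X_3$ used an inner edge, then contracting its inner edges would give a non-empty closed trail of length less than $8$ in $X_4$, which is impossible. So $X_3$ has girth $8$, and its inner edges are those that lie on no cycle of length $8$.

In $X_5$, the inner edges form disjoint copies of the cube graph, in which $v^-$ and $v^+$ are antipodal. So every inner edge lies on a $4$-cycle. A $4$-cycle through an outer edge would consist of two consecutive outer edges and two consecutive inner edges. This cannot happen, because the ends of a turn lie in different fibres. Hence the outer edges, the cubes and the antipodal pairs can all be recognised.

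Deleting the inner edges and identifying each pair gives $X_4$. An automorphism that fixes every pair setwise cannot exchange $v^-$ and $v^+$, since their outer edges lead to different pairs.
\end{proof}

\section{Recovering the word}\label{sec:iso}

The dihedral group of order $2L$ acts on $\ints_L$, and hence on the words $\delta$. We call $\delta$ \emph{rigid} if its stabilizer is trivial.

\begin{theorem}\label{thm:iso}
Let $k\in\{3,4,5\}$. If $X_k(\delta)$ and $X_k(\delta')$ are isomorphic, then $\delta'$ is a rotation or a reflection of $\delta$. If $\delta$ is rigid and $3\nmid L$, then $X_k(\delta)$ is asymmetric.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:fibres}(ii), we may assume that $k=4$. Let $\alpha\colon X_4(\delta)\to X_4(\delta')$ be an isomorphism, and let $\theta$ be the automorphism of $P$ that it induces. Let $\pi$ and $a$ describe $\theta$ as in Theorem \ref{thm:PX}. Note that $\theta$ also acts on full sequences $x\in\F_2^{\ints_L}$.

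For such a sequence $x$ and a position $t$, let $C(x,t)$ consist of those edges of $P$ whose ten positions include $t$ and whose bits agree with $x$ outside $t$. These edges form a cycle of length $20$, running from layer $t-9$ to layer $t+1$ and back. The image of this cycle under $\theta$ is $C(\theta x,\pi(t))$. The bit $x_t$ occurs in $\varphi_s$ only for $s\in\{t-9,t-6,t-3,t\}$. Thus the sum of $\omega^{-s}\varphi_s$ over the edges of $C(x,t)$ is $\omega^{-t}(\omega+D_t(x))$, where
\begin{equation}\label{eq:D}
D_t(x)=x_{t-9}+x_{t+9}+x_{t-6}x_{t-3}+x_{t-3}x_{t+3}+x_{t+3}x_{t+6}+\delta_{t-3}x_{t-3}+\delta_tx_{t+3}.
\end{equation}
Let $D'_t$ be the same function with $\delta'$ in place of $\delta$.

Take two sequences $x$ and $\tilde x$. Join the vertices of $C(x,t)$ and $C(\tilde x,t)$ in layer $t-9$ by a walk $Q$ of nine forward steps followed by nine backward steps. Consider the closed walk in $P$ that goes round $C(x,t)$, along $Q$, round $C(\tilde x,t)$ and back along $Q$. The two passes along $Q$ cancel in \eqref{eq:zeta}, so the lifts of this walk to $X_4(\delta)$ are closed if and only if $D_t(x)=D_t(\tilde x)$. Likewise, the lifts of its image under $\theta$ to $X_4(\delta')$ are closed if and only if $D'_{\pi(t)}(\theta x)=D'_{\pi(t)}(\theta\tilde x)$. As $\alpha$ maps lifts to lifts, the two conditions are equivalent. Both functions take values in $\F_2$, and therefore
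\[
D_t(x)+D'_{\pi(t)}(\theta x)\quad\text{does not depend on }x .
\]

We expand this sum as a multilinear polynomial in $x$; the six positions in \eqref{eq:D} are distinct because $L\ge19$. The coefficient of the monomial $x_{t+6}$ is $a_{t+3}$. It vanishes for every $t$, so $a=0$. The coefficient of the monomial $x_{t+3}$ then gives
\[
\delta_t=\delta'_{m+t}\quad\text{if }\pi(t)=m+t,\qquad\qquad
\delta_t=\delta'_{m-3-t}\quad\text{if }\pi(t)=m-t .
\]
This proves the first statement.

Now let $\delta'=\delta$ be rigid and let $3\nmid L$. Then $\theta$ is the identity, so $\alpha$ fixes every fibre setwise. The zero sequence determines a cycle of length $L$ in $P$, on which every $\varphi_i$ is zero. The lift of this cycle that starts at $z$ ends at $\omega^Lz$, so only the lift with $z=0$ is closed. Hence $\alpha$ fixes the vertices of that lift. The four neighbours of any vertex lie in different fibres, so the neighbours of a fixed vertex are fixed. Since $X_4$ is connected, $\alpha$ is the identity.
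\end{proof}

\begin{corollary}\label{cor:345}
Let $k\in\{3,4,5\}$, and let $L\ge19$ with $3\nmid L$. Among the graphs $X_k(\delta)$ there are at least $2^L/(4L)$ pairwise non-isomorphic asymmetric graphs. They are connected, walk-regular and mutually cospectral, and for $k=4$ they are $1$-walk-regular.
\end{corollary}

\begin{proof}
A non-identity element of the dihedral group fixes at most $2^{L/2+1}$ words. So at most $4L\cdot2^{L/2}\le2^{L-1}$ words are not rigid. The rigid words fall into orbits of size $2L$. We choose one word from each orbit and apply Theorems \ref{thm:wr} and \ref{thm:iso}.
\end{proof}

\section{Further families}\label{sec:families}

We now use the graphs of Corollary \ref{cor:345} as building blocks, first to reach every valency and then to reach every finite group.

\subsection{Arbitrary valency}

We need the theorem of Sabidussi and Vizing; see \cite[Chapter 6]{HIK11}. A connected graph has a unique factorization into primes with respect to the Cartesian product. If connected graphs $X$ and $Y$ have no prime factor in common, then $\Aut(X\,\square\,Y)\cong\Aut(X)\times\Aut(Y)$.

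\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $c_k>0$ such that, for infinitely many $n$, there are at least $2^{c_kn}$ pairwise non-isomorphic, mutually cospectral, connected $k$-regular graphs on $n$ vertices which are walk-regular and asymmetric. For $k=4$ they may be taken to be $1$-walk-regular.
\end{theorem}

\begin{proof}
For $k\le5$ this is Corollary \ref{cor:345}. For $k\ge6$ we use induction to fix a connected asymmetric walk-regular graph $Y$ of valency $k-3$. Take $L$ with $3\nmid L$ large enough that $2^{12}L>|V(Y)|$, and let $X$ run through the cubic graphs of Corollary \ref{cor:345}.

Each $X$ is prime, since it has no $4$-cycle, and it is too large to be a factor of $Y$. So the graphs $X\,\square\,Y$ are asymmetric and pairwise non-isomorphic. If $X$ and $Y$ have $p_j$ and $q_j$ closed walks of length $j$ at each vertex, then $X\,\square\,Y$ has $\sum_j\binom{\ell}{j}p_jq_{\ell-j}$ closed walks of length $\ell$ at each vertex. The products are therefore walk-regular and mutually cospectral. There are at least $2^L/(4L)$ of them, each of order $2^{12}L\,|V(Y)|$.
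\end{proof}

The bound $k\ge3$ is best possible, since connected regular graphs of smaller valency are vertex-transitive. Poto\v cnik, Spiga and Verret \cite{PSV17} proved that there are only $n^{O(\log n)}$ connected cubic vertex-transitive graphs of order at most $n$. Comparing this with Corollary \ref{cor:345}, we obtain the following.

\begin{corollary}
Among the isomorphism classes of connected cubic walk-regular graphs of order at most $n$, the proportion that are vertex-transitive is at most $2^{-\Omega(n)}$.
\end{corollary}

\subsection{Prescribed automorphism groups}

\begin{lemma}\label{lem:colour}
For every finite group $\Gamma$ there is a connected cubic vertex-transitive graph $H$ with a colouring of its vertices whose group of colour-preserving automorphisms is isomorphic to $\Gamma$.
\end{lemma}

\begin{proof}
Let $n=|\Gamma|+3$, and embed $\Gamma$ in $\Sym(n)$ so that it fixes three points. Let $a=(1\,2)$ and $b=(1\,2\,\cdots\,n)$, and let $H$ be the Cayley graph in which $g$ is adjacent to $ga$, $gb$ and $gb^{-1}$. We colour $g$ by the coset $\Gamma g$. Then $\Gamma$ acts by left multiplication, and it is regular on each colour class.

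If $s$ and $s'$ are distinct elements of $\{a,b,b^{-1}\}$, then $s's^{-1}$ fixes at most one point, so none of its conjugates lies in $\Gamma$. Thus the three neighbours of any vertex have different colours. By connectivity, a colour-preserving automorphism with a fixed vertex is the identity, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:groups}
Every finite group is the automorphism group of infinitely many connected walk-regular graphs of valency $15$.
\end{theorem}

\begin{proof}
Let $H$ be the coloured graph of Lemma \ref{lem:colour}. Take any sufficiently large $L$ with $3\nmid L$, and assign to the colours pairwise non-isomorphic asymmetric graphs $X_3(\delta)$. For $g\in V(H)$, let $X^g$ be a copy of the graph assigned to the colour of $g$.

Each $X^g$ is a four-fold cover of the cubic bipartite graph $P'$ obtained by splitting $P$. This graph is vertex-transitive, because the reflections in Theorem \ref{thm:PX} exchange the two superscripts. Form $Z$ from the disjoint union of the graphs $X^g$ as follows: for every edge $gh$ of $H$ and every vertex $p$ of $P'$, join the four vertices of $X^g$ above $p$ to the four vertices of $X^h$ above $p$. Then $Z$ is connected and has valency $3+12=15$.

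Let $A$ be the adjacency matrix of $Z$, and let $B$ be that of the disjoint union. Let $E$ be the orthogonal projection that averages over each of the above sets of four vertices. It commutes with $A$ and $B$, and $A(I-E)=B(I-E)$. Therefore
\[
A^\ell=A^\ell E+B^\ell-B^\ell E .
\]
The matrix $B^\ell$ has constant diagonal by Theorem \ref{thm:wr}. On the image of $E$, the matrices $B$ and $A$ act as $A(P')\otimes I$ and $A(P')\otimes I+4I\otimes A(H)$, where $A(P')$ and $A(H)$ are the adjacency matrices of $P'$ and $H$. Since these two graphs are vertex-transitive, $B^\ell E$ and $A^\ell E$ have constant diagonal as well. Hence $Z$ is walk-regular.

Consider a $4$-cycle through an edge $uv$ of $X^g$. Since $P'$ is bipartite and $X^g$ has no $4$-cycle, it uses exactly two of the added edges, and its remaining edge lies above the same edge of $P'$ as $uv$. That remaining edge cannot meet $uv$, so it belongs to $X^h$ for a neighbour $h$ of $g$. Thus $uv$ lies on exactly $3\cdot4=12$ cycles of length $4$. An added edge lies in a copy of $K_{4,12}$, and so on at least $33$ such cycles.

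It follows that every automorphism of $Z$ permutes the graphs $X^g$ and induces a colour-preserving automorphism of $H$. Every colour-preserving automorphism of $H$ arises in this way. It arises only once, because the graphs $X^g$ are asymmetric. So $\Aut(Z)$ is the prescribed group, and different values of $L$ give graphs of different orders.
\end{proof}

We do not know whether the valency in Theorem \ref{thm:groups} can be lowered to $3$. Our cubic graphs are not $1$-walk-regular, since only their outer edges lie on shortest cycles, and we also leave open whether a cubic $1$-walk-regular graph can be asymmetric.

\end{document}
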